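# A LAST-EXIT PROOF OF THE TWO-GAUGE ESTIMATE FOR BROWNIAN DOUBLE POINTS

Claude

*Autonomous unpublished manuscript*

Pemantle and Peres showed that the probability that a compact set contains a double point of planar Brownian motion is comparable to a capacity defined by two gauge functions. We give a short, self-contained proof, including the uniform estimate for double points with a prescribed time separation. Both bounds come from the moments of one random variable. The upper bound needs in addition only Chung's last-exit formula, which is reproved here, and Doob's inequality. The polar decomposition of Pemantle and Peres is obtained as a consequence.

**1. Introduction.** Let $B$ be a planar Brownian motion and let $\tau_*$ be its exit time from the disk $U=\{|x|<3\}$. We write $\mathbf P_x$ for its law when started at $x$, and $\mathbf P$ when the starting point is $\rho=(1,0)$. For a kernel $K$, a finite measure $\mu$ and a compact set $A$, put

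$$\mathcal E_K(\mu)=\iint K(x,y)\,d\mu(x)\,d\mu(y),\qquad \operatorname{Cap}_K(A)=\Big[\inf_{\mu}\mathcal E_K(\mu)\Big]^{-1},$$

where the infimum is over probability measures on $A$. If $A$ lies in the disk $\{|x|\le 1/3\}$, the chance that $B$ visits $A$ before $\tau_*$ is comparable to the logarithmic capacity of $A$; see Benjamini, Pemantle and Peres [2]. The chance that two independent paths meet in $A$ is comparable to the capacity for the squared logarithm. This harder fact goes back to Fitzsimmons and Salisbury [5]; see also Peres [10] and Salisbury [11].

Our subject is the set of double points of one path,

$$\mathcal D=\{x: B_s=B_t=x\text{ for some }0<s<t<\tau_*\}.$$

As $\varepsilon\downarrow0$, it is the increasing union of the sets

$$\mathcal D_\varepsilon=\{x: B_s=B_t=x\text{ for some }0<s<s+\varepsilon^2\le t<\tau_*\}.$$

Pemantle and Peres [9] observed that no single kernel estimates $\mathbf P(\mathcal D\cap A\ne\varnothing)$, and found an estimate that involves both of the kernels above. Their upper bound starts from the theorem on two independent paths. They transfer it to sets of diameter $\varepsilon$ by cutting the path into sojourns and comparing the conditional laws of the pieces. They then assemble a measure of small energy from local minimizers on a grid.

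The purpose of this note is to replace all of these steps, including the appeal to [5] or [10], by a direct argument. The difficulty is that a double point involves two visits, and there is no evident way to make both of them stopping times. We treat the two visits differently. The earlier one is chosen as late as possible. It then behaves like a last-exit time, and its location defines an equilibrium measure $\kappa$. The later one is absorbed into the supremum of a martingale. The terminal value of that martingale is the random variable that also gives the lower bound, so one second moment computation serves for both inequalities.

The ingredients have the following sources. The last-exit formula and its proof are due to Chung [4]; see also Getoor and Sharpe [6]. Bounding the energy of a hitting distribution by means of an $L^2$ maximal inequality is the method of Khoshnevisan and Shi [7] for the Brownian sheet, adapted to sums of random walks by Asselah, Okada, Schapira and Sousi [1]. Those papers use multiparameter martingales, while here the last-exit formula leaves only one parameter. The sorting of four visits by their order in Lemma 3.1 follows [9]. No result of these papers is assumed. Apart from one standard fact quoted in Section 4, we use only basic properties of Brownian motion and martingales, for which see [8].

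The statements are in Section 2. The estimates are proved in Section 3, and the decomposition is deduced from them in Section 4.

**2. Results.** The results of this section are those of [9] and carry the same numbers. A function $h$ of one variable is identified with the kernel $h(|x-y|)$. Let $f(r)=|\log r|$ and $g(r)=\log^2r$, both infinite at $0$. For $0<r<1$ and $0<\varepsilon<1$, let

$$h_\varepsilon(r)=\max\Big\{f(r),\frac{g(r)}{|\log\varepsilon|}\Big\}.$$

Thus $h_\varepsilon(r)$ equals $f(r)$ for $r\ge\varepsilon$, and equals $g(r)f(\varepsilon)/g(\varepsilon)$ for $r<\varepsilon$. Write $\operatorname{Cap}_\varepsilon=\operatorname{Cap}_{h_\varepsilon}$, and define the two-gauge capacity by

$$\operatorname{Cap}_{f\to g}(A)=\big[\inf\{\mathcal E_f(\mu):\mu\text{ a probability measure on }A,\ \mathcal E_g(\mu)<\infty\}\big]^{-1},$$

with $\inf\varnothing=\infty$.

PROPOSITION 2.1. *For compact $A\subseteq\{|x|\le1/3\}$, $\operatorname{Cap}_\varepsilon(A)$ increases to $\operatorname{Cap}_{f\to g}(A)$ as $\varepsilon\downarrow0$.*

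PROOF. If $\mathcal E_g(\mu)=\infty$, then $\mathcal E_{h_\varepsilon}(\mu)=\infty$ for every $\varepsilon$. Otherwise $\mathcal E_{h_\varepsilon}(\mu)$ decreases to $\mathcal E_f(\mu)$, because $f\le h_\varepsilon\le f+g/|\log\varepsilon|$. Now interchange the infima over $\mu$ and $\varepsilon$. $\square$

THEOREM 2.2 (Separated double points). *There are absolute constants $c,C>0$ such that, for all compact $A\subseteq\{|x|\le1/3\}$ and all $0<\varepsilon\le1/3$,*

$$c\operatorname{Cap}_\varepsilon(A)\le\mathbf P(\mathcal D_\varepsilon\cap A\ne\varnothing)\le C\operatorname{Cap}_\varepsilon(A).$$

REMARK. In [9] this is stated for all $\varepsilon>0$ and proved for $\varepsilon<1/3$. The proof below works unchanged for $\varepsilon\le\varepsilon_0$, for any $\varepsilon_0<1$, with constants depending on $\varepsilon_0$. Some restriction is necessary: if $A$ is a disk and $\varepsilon\uparrow1$, the capacity tends to zero and the probability does not.

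Letting $\varepsilon\downarrow0$ and using Proposition 2.1 gives the main theorem.

THEOREM 2.3 (Two-gauge estimate). *With the constants of Theorem 2.2, every compact $A\subseteq\{|x|\le1/3\}$ satisfies*

$$c\operatorname{Cap}_{f\to g}(A)\le\mathbf P(\mathcal D\cap A\ne\varnothing)\le C\operatorname{Cap}_{f\to g}(A).$$

The last result concerns the unstopped path. Following [9], call $x\in A$ *immediate* if, $\mathbf P_x$-almost surely, the path has a double point in $A$ during every time interval $(0,\eta)$.

THEOREM 2.4 (Polar decomposition). *Let $A$ be any compact set in the plane, let $A_2$ be its set of immediate points, and let $A_1=A\setminus A_2$. Put $\tau_2=\inf\{t>0:B_t\in A_2\}$. Almost surely:*

1. *no double point of the path lies in $A_1$;*
2. *if $\tau_2<\infty$, then for every $\eta>0$ the path up to time $\tau_2+\eta$ has a double point in $A_2$.*

**3. Proof of the estimates.** Fix $A$ and $\varepsilon$ as in Theorem 2.2 and put $\ell=|\log\varepsilon|$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants. The total mass of a measure $\mu$ is written $\|\mu\|$.

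Let $q_t(x,y)$ be the transition density of Brownian motion killed at $\tau_*$. In complex notation, the Green function is

$$G(x,y)=\int_0^\infty q_t(x,y)\,dt=\frac1\pi\log\frac{|9-x\bar y|}{3|x-y|}.$$

This formula shows that

$$G(\rho,x)\asymp1\qquad\text{for }|x|\le1/2,\tag{3.1}$$

and that $G(x,y)\asymp f(|x-y|)$ on $A\times A$. Hence, for measures $\mu$ on $A$,

$$\mathcal E_{h_\varepsilon}(\mu)\asymp\mathcal E_G(\mu)+\ell^{-1}\mathcal E_{G^2}(\mu).\tag{3.2}$$

The factor $\ell$ enters the proof through two bounds:

$$\int_{\varepsilon^2/2}^\infty q_t(x,y)\,dt\le C\ell\qquad\text{for all }x,y\in U,\tag{3.3}$$

$$\int_{\varepsilon^2}^\infty q_t(x,y)\,dt\ge c\ell\qquad\text{for }|x|\le1/2,\ |x-y|\le\varepsilon.\tag{3.4}$$

For (3.3), use $q_t\le1/(2\pi t)$ when $t\le1$. The rest of the integral equals $\int q_1(x,z)G(z,y)\,dz$, which is at most $\mathbf E_y\tau_*\le9/2$. For (3.4), let $\varepsilon^2\le t\le1$. Killing the path on leaving the disk of radius $2\sqrt t$ about $x$ only lowers the density. Since $|x-y|\le\sqrt t$, scaling then gives $q_t(x,y)\ge c/t$, and we integrate over $t$.

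Let $0<\delta\le\varepsilon/6$. For $y\in A$, let $\varphi_y$ be the uniform probability density on the disk of radius $\delta$ about $y$. This disk lies in $\{|x|\le1/2\}$. Put

$$G_\delta(x,y)=\int G(x,v)\varphi_y(v)\,dv .$$

The kernel $G_\delta$ is bounded, is continuous in $x$, and tends to $G$ pointwise as $\delta\to0$. Since $G$ is superharmonic in each variable,

$$\iint\varphi_x(u)G(u,v)\varphi_y(v)\,du\,dv\le G_\delta(x,y)\le G(x,y)\qquad(x,y\in A).\tag{3.5}$$

For a finite measure $\mu$ on $A$, define

$$X=\int_AX_y\,d\mu(y),\qquad X_y=\iint_{0<s,\ s+\varepsilon^2\le t<\tau_*}\varphi_y(B_s)\varphi_y(B_t)\,ds\,dt.$$

LEMMA 3.1 (Moments). *We have*

$$\mathbf EX\ge c\ell\|\mu\|\qquad\text{and}\qquad\mathbf EX^2\le C\big(\ell^2\mathcal E_{G_\delta}(\mu)+\ell\,\mathcal E_{G_\delta^2}(\mu)\big).$$

PROOF. By the Markov property, (3.1) and (3.4),

$$\mathbf EX_y=\iint G(\rho,u)\varphi_y(u)\varphi_y(v)\int_{\varepsilon^2}^\infty q_t(u,v)\,dt\,du\,dv\ge c\ell .$$

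The product $X_xX_y$ is an integral over four times, two labeled $x$ and two labeled $y$. Up to exchanging the labels, they occur in one of the orders $xxyy$, $xyyx$, $xyxy$. Let $s_0$ be the earliest time and let $s_1,s_2,s_3$ be the successive gaps. The contribution of a given order to $\mathbf E(X_xX_y)$ is the integral of

$$q_{s_0}(\rho,z_1)\,q_{s_1}(z_1,z_2)\,q_{s_2}(z_2,z_3)\,q_{s_3}(z_3,z_4)$$

over the allowed $s_i$, averaged over independent points $z_i$ with density $\varphi_x$ or $\varphi_y$ according to the label. Call a gap *long* if it is at least $\varepsilon^2/2$. By (3.1) and (3.3), the integral over the $s_i$ is at most

- (a) $C\ell^2\,G(z_2,z_3)$ on the region where $s_1$ and $s_3$ are long;
- (b) $C\ell\,G(z_1,z_2)\,G(z_3,z_4)$ on the region where $s_2$ is long.

The order $xxyy$ falls under (a), and $xyyx$ under (b). The order $xyxy$ requires $s_1+s_2\ge\varepsilon^2$ and $s_2+s_3\ge\varepsilon^2$, so it is covered by the two regions together. In every case, each factor $G$ joins points with different labels, and no point occurs in two factors. Averaging with (3.5) therefore gives

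$$\mathbf E(X_xX_y)\le C\big(\ell^2G_\delta(x,y)+\ell\,G_\delta(x,y)^2\big).$$

Integrating against $\mu$ completes the proof. $\square$

3.1. *The lower bound in Theorem* 2.2. Let $\mu$ be a probability measure on $A$. By Cauchy–Schwarz, Lemma 3.1, (3.5) and (3.2),

$$\mathbf P(X>0)\ge\frac{(\mathbf EX)^2}{\mathbf EX^2}\ge\frac{c}{\mathcal E_{h_\varepsilon}(\mu)}.$$

If $X>0$, there are a point $y\in A$ and times $0\le s<s+\varepsilon^2\le t\le\tau_*$ with $B_s$ and $B_t$ within $\delta$ of $y$. The latter event decreases as $\delta\downarrow0$. By compactness, and because $B_0$ and $B_{\tau_*}$ are not in $A$, its limit is $\{\mathcal D_\varepsilon\cap A\ne\varnothing\}$. Taking the supremum over $\mu$ proves the lower bound. $\square$

3.2. *The upper bound in Theorem* 2.2. Consider the last time at which the path is at a point of $A$ that it will revisit at least $\varepsilon^2$ later:

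$$L=\sup\{s>0:B_s=B_t\in A\text{ for some }t\in[s+\varepsilon^2,\tau_*)\},\qquad\sup\varnothing=0.$$

Then $\{L>0\}=\{\mathcal D_\varepsilon\cap A\ne\varnothing\}$. On this event the supremum is attained, by compactness, and we set $Z=B_L$.

Deleting the part of the path before a time $r<\tau_*$ changes $L$ to $(L-r)^+$, and leaves $Z$ unchanged if $r<L$. Apply the Markov property at time $r$ and integrate over $r$. For $x\in U$ and Borel $F\ge0$, this gives

$$\mathbf E_x\int_0^LF(B_r,L-r,Z)\,dr=\int_UG(x,w)\,\mathbf E_w[F(w,L,Z);L>0]\,dw.\tag{3.6}$$

LEMMA 3.2 (Last-exit formula). *There is a finite measure $\kappa$ on $A$ such that, for every $x\in U$,*

$$\mathbf P_x(L>0,\ Z\in dz)=G(x,z)\,\kappa(dz).$$

PROOF. Let $\chi\ge0$ be continuous with compact support in $U$. The function $\chi/G(x,\cdot)$, given the value $0$ at $x$, is bounded and continuous. Taking $F(w,s,z)=\eta^{-1}\mathbf 1_{\{s\le\eta\}}\,\chi(w)/G(x,w)$ in (3.6), we get

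$$\mathbf E_x\,\frac1\eta\int_{(L-\eta)^+}^L\frac{\chi(B_r)}{G(x,B_r)}\,dr=\frac1\eta\int_U\chi(w)\,\mathbf P_w(0<L\le\eta)\,dw.$$

The right side does not involve $x$. As $\eta\downarrow0$, the left side tends to $\mathbf E_x[\chi(Z)/G(x,Z);L>0]$. Hence the measure

$$\kappa(dz):=\frac{\mathbf P_x(L>0,\ Z\in dz)}{G(x,z)}$$

is the same for all $x$. It is finite because $G(x,\cdot)$ is bounded below on $A$. Almost surely the path never returns to its starting point, so $G(x,Z)<\infty$ and we may multiply through by $G(x,z)$. $\square$

Let $p=\mathbf P(L>0)$; we may assume $p>0$. The lemma shows that $\int G(x,z)\,\kappa(dz)$ is at most $1$ for all $x$, and equals $p$ for $x=\rho$. With (3.1), this yields

$$\|\kappa\|\asymp p\qquad\text{and}\qquad\mathcal E_G(\kappa)\le\|\kappa\|\le Cp.\tag{3.7}$$

We claim that

$$\mathcal E_{G^2}(\kappa)\le C\ell p.\tag{3.8}$$

The upper bound follows from this. Indeed, (3.2), (3.7) and (3.8) give $\mathcal E_{h_\varepsilon}(\kappa)\le Cp$, and so

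$$\operatorname{Cap}_\varepsilon(A)\ge\|\kappa\|^2/\mathcal E_{h_\varepsilon}(\kappa)\ge cp.$$

To prove (3.8), form $X$ with $\mu=\kappa$, and let $(\mathcal F_t)$ be the Brownian filtration. Put

$$I=\mathcal E_{G_\delta^2}(\kappa)<\infty,\qquad M=\sup_{t\in\mathbb Q_+}\mathbf E(X\mid\mathcal F_t).$$

In the definition of $X$, keep only the pairs of times whose first member is before $t-\varepsilon^2$ and whose second is after $t$. By the Markov property at $t$, on the event $\{\varepsilon^2\le t<\tau_*\}$,

$$M\ge\int\kappa(dy)\,G_\delta(B_t,y)\int_0^{t-\varepsilon^2}\varphi_y(B_s)\,ds .$$

Almost surely this holds for all rational $t\in[\varepsilon^2,\tau_*)$. The right side is continuous in $t$, so it holds for all real $t$ in that interval. On $\{L>0\}$ we may choose $t\in[L+\varepsilon^2,\tau_*)$ with $B_t=Z$, and obtain

$$M\ge\int\kappa(dy)\,G_\delta(Z,y)\int_0^L\varphi_y(B_s)\,ds .$$

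Take expectations using (3.6) and Lemma 3.2, and then apply (3.1):

$$\begin{aligned}\mathbf E[M;L>0]&\ge\int\kappa(dy)\int_U dw\,G(\rho,w)\,\varphi_y(w)\int\kappa(dz)\,G(w,z)\,G_\delta(z,y)\\&\ge c\iint G_\delta(z,y)^2\,\kappa(dy)\,\kappa(dz)=cI .\end{aligned}$$

Doob's inequality gives $\mathbf EM^2\le4\mathbf EX^2$. Therefore, by Cauchy–Schwarz, Lemma 3.1, (3.5) and (3.7),

$$I^2\le Cp\,\mathbf EX^2\le Cp\,(\ell^2p+\ell I).$$

Since $I$ is finite, this forces $I\le C\ell p$. Letting $\delta\to0$ and applying Fatou's lemma proves (3.8). This completes the proof of Theorem 2.2, and with it that of Theorem 2.3. $\square$

**4. Proof of the decomposition.** We need two consequences of Section 3. For a compact set $K\subseteq\{|x|\le1/3\}$, write $\kappa_\varepsilon$ for the measure given by Lemma 3.2 with $A=K$. By (3.8), it has finite $g$-energy.

LEMMA 4.1. *Let $K$ be a compact set in the plane.*

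(i) *If $\operatorname{Cap}_g(K)=0$, then from any starting point the unstopped path almost surely has no double point in $K$.*

(ii) *If $\operatorname{Cap}_g(K)>0$ and $K\subseteq\{|x|\le1/3\}$, then*

$$m:=\sup_{x\in K}\mathbf P_x(\mathcal D\cap K\ne\varnothing)\ge c_0,$$

*where $c_0\in(0,1)$ is an absolute constant.*

PROOF. (i) Suppose first that $K\subseteq\{|x|\le1/3\}$. Then every $\kappa_\varepsilon$ vanishes, so Lemma 3.2 gives $\mathbf P_x(\mathcal D\cap K\ne\varnothing)=0$ for all $x\in U$. Having zero $g$-capacity is preserved by dilations. For general $K$, apply the first case to $K/R$, use Brownian scaling, and let $R\to\infty$.

(ii) By Theorem 2.3, $p:=\mathbf P(\mathcal D\cap K\ne\varnothing)$ is positive. Hence so is $p_\varepsilon:=\mathbf P(\mathcal D_\varepsilon\cap K\ne\varnothing)$ for small $\varepsilon$. By Lemma 3.2, the Green potential of $\kappa_\varepsilon$ is at most $m$ on $K$, so $\mathcal E_f(\kappa_\varepsilon)\le Cm\|\kappa_\varepsilon\|$. Theorem 2.3 and (3.7) now give

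$$p\ge c\operatorname{Cap}_{f\to g}(K)\ge c\,\|\kappa_\varepsilon\|/m\ge c\,p_\varepsilon/m .$$

Let $\varepsilon\downarrow0$ and divide by $p$. $\square$

PROOF OF THEOREM 2.4. Define

$$w_n(x)=\mathbf P_x(B_s=B_t\in A\text{ for some }0<s<t<1/n),\qquad N_n=\{x\in A:w_n(x)\le c_0/2\}.$$

If we also require $s>\eta$, the probability becomes a Gaussian convolution of a bounded function, and so is continuous in $x$. Letting $\eta\downarrow0$ shows that $w_n$ is lower semicontinuous, so $N_n$ is compact. By Blumenthal's zero–one law, $w_n(x)$ decreases to $0$ or $1$ as $n\to\infty$. Hence $A_1=\bigcup_nN_n$, and in particular $A_2$ is Borel.

Fix $n$, and write $N_n$ as a finite union of compact sets of diameter at most $\beta\le1/3$. Let $K$ be one of them, and translate $A$ so that $0\in K$. A double point in $K$ either is completed before time $1/n$ or requires a visit to $\{|z|\le\beta\}$ from that time on. The density of $B_{1/n}$ is at most $n/(2\pi)$. Thus, for $x\in K$,

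$$\mathbf P_x(\mathcal D\cap K\ne\varnothing)\le\frac{c_0}2+\frac n{2\pi}\int_U\frac{\log(3/|z|)}{\log(3/\beta)}\,dz .$$

For $\beta$ small enough, depending only on $n$, the right side is less than $c_0$. Lemma 4.1(ii) then shows that $\operatorname{Cap}_g(K)=0$, and by Lemma 4.1(i) the set $K$ almost surely contains no double point. Since $A_1$ is a countable union of such sets, assertion 1 follows.

For assertion 2 we use the following standard fact [3, Section I.10]. Given a starting point, every Borel set has an increasing sequence of compact subsets whose hitting times decrease almost surely to its own. Let $T_j\downarrow\tau_2$ be these times for $A_2$. When $T_j<\infty$, the point $B_{T_j}$ is immediate. By the strong Markov property, the path then has a double point in $A$ during every interval $(T_j,T_j+\eta)$, and by assertion 1 that point lies in $A_2$. Letting $j\to\infty$ finishes the proof. $\square$
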